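\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill $\square$\medskip}

\title{Density of Binary Disc Packings:\\ Stoichiometry by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fernique determined the maximal density of a packing by discs of radii $1$ and $\sqrt{2}-1$ in any prescribed proportions, as well as the local structure of the densest packings.
His proof is a computer verification by interval arithmetic.
We give a short self-contained proof of both results, which can be checked with a pocket calculator.
The discs are slightly inflated, the area of each pairwise overlap is shared between the two discs involved, and a count of angles bounds the total share of any disc.
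\end{abstract}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Nanoparticles of two sizes can self-assemble into crystals which look like the densest packings by two sizes of discs \cite{PDKM15}.
In such experiments, the number of particles of each size is chosen in advance.
It is thus natural to ask for the densest disc packings with a given stoichiometry, and whether the two sizes mix or separate in them.
Non-rigorous phase diagrams for this problem are proposed in \cite{LH93,FJFS20}.

We consider the size ratio $\sqrt{2}-1$, for which a small disc fills the hole of a square grid of large discs.
Heppes \cite{Hep00} proved that this packing is the densest one when the stoichiometry is free.
Fernique \cite{Fer20} then solved the problem for every stoichiometry.
His proof builds on the machinery of \cite{BF22}: the packing is triangulated, potentials are attached to vertices and edges, and a program checks inequalities over all possible triangles, for each of $100$ intervals of stoichiometries.
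We know of no other proof.

This article gives an elementary proof of the two theorems of \cite{Fer20}, which are recalled in Section~\ref{sec:results}.

Theorem~\ref{th:density} gives the maximal density.
The lower bound is obtained in Section~\ref{sec:lower} by juxtaposing two periodic packings.
The upper bound is proven in Section~\ref{sec:upper}.
All the stoichiometries are handled by just two linear inequalities between the area of a region and the numbers of discs it contains.
To prove them, we inflate the discs and bound the area of their union by the first two terms of the inclusion-exclusion formula.
Only {\em pairs} of discs are involved, so that no triangulation is needed and each overlap is a convex function of one variable.
The numerical input consists of two small tables and a few values of $\arccos$.

Theorem~\ref{th:packings} lists the neighborhoods which occur in a densest packing.
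It follows from the equality cases of the same argument, also in Section~\ref{sec:upper}.
(We do not revisit the independent proposition of \cite{Fer20} on the entropy of square-triangle tilings.)

Several ideas are borrowed.
Inflating unit discs to radius $2/\sqrt{3}$ is a classical way to prove Thue's theorem \cite{Rog58,Hal00}, and Bezdek and L\'angi \cite{BL15} studied the union of inflated equal discs through their pairwise overlaps.
Giving a weight to each size of disc goes back at least to \cite{FT68}, and the stoichiometry enters \cite{Fer20} in a similar way.
Redistributing a quantity between neighbors is the localization principle of \cite{Lag02}.
Last, as in \cite{BF22}, we exploit the fact that few sequences of discs close up around a given disc.
What is new is the choice of the two inflated radii and of a sharing rule which make the pairwise bound sharp and provable by hand.

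%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the results}
\label{sec:results}

Let $r:=\sqrt{2}-1$.
A {\em packing} is a family of discs with disjoint interiors, each of radius $1$ ({\em large}) or $r$ ({\em small}).
Let $N_1(k)$ and $N_r(k)$ count the large and small discs centered in the square $Q_k:=[-k,k]^2$, and let $\delta_k$ be the fraction of $Q_k$ covered by the packing.
Thus
\begin{equation}
\label{eq:cover}
4k^2\delta_k=\pi\big(N_1(k)+r^2N_r(k)\big)+O(k).
\end{equation}
The {\em density} of the packing is $\limsup_{k\to\infty}\delta_k$.
We speak of an {\em $x$-packing} if $x_k:=N_1(k)/(N_1(k)+N_r(k))$ tends to $x$, and we write $\delta(x)$ for the supremum of the densities of $x$-packings.

\begin{theorem}[\cite{Fer20}]
\label{th:density}
The supremum $\delta(x)$ is reached, and
$$
\delta(x)=\frac{\pi(x+(1-x)r^2)}{4x+2(1-2x)r^2\sqrt{3}}\quad\textrm{if }0\leq x\leq\tfrac12,
$$
$$
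\delta(x)=\frac{\pi(x+(1-x)r^2)}{4(1-x)+2(2x-1)\sqrt{3}}\quad\textrm{if }\tfrac12\leq x\leq 1.
$$
\end{theorem}

The second result is expressed in terms of the {\em FM-triangulation} \cite{FM58}.
Assign each point of the plane to its nearest disc.
The FM-triangulation is the triangulation of the disc centers dual to the resulting cells; in particular, a point where exactly three cells meet gives a triangle.
The {\em neighborhood} of a disc is the circular word over $\{1,r\}$ spelled by the radii of its neighbors in this triangulation.
We distinguish two cases, named after the discs in excess, and we call {\em good} the following neighborhoods:
\begin{center}
\begin{tabular}{l|l|l}
& small disc & large disc\\
\hline
case S ($x\leq\tfrac12$) & 1111, rrrrrr & 1r1r1r1r\\
case L ($x\geq\tfrac12$) & 1111 & 1r1r1r1r, 1111r1r, 111r11r, 111111
\end{tabular}
\end{center}

\begin{theorem}[\cite{Fer20}]
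\label{th:packings}
In an $x$-packing of density $\delta(x)$, almost every disc has a good neighborhood.
That is, among the discs centered in $Q_k$, the proportion of those whose neighborhood is not good tends to $0$ along any sequence $k\to\infty$ such that $\delta_k\to\delta(x)$.
\end{theorem}

When the density is a true limit, this covers every sequence.
Otherwise, the restriction is inherent in the use of a $\limsup$, which says nothing about the other scales.

To treat both cases together, we assign an area $a_s$ to the discs of radius $s$:
$$
a_r:=2\sqrt{3}\,r^2\quad\textrm{in case S},\qquad
a_1:=2\sqrt{3}\quad\textrm{in case L},\qquad
a_1+a_r=4\quad\textrm{in both}.
$$
In each case, the formula of Theorem~\ref{th:density} then reads $\delta(x)=f(x)$, where $f$ is the positive continuous function defined on $[0,1]$ by
$$
f(x):=\frac{\pi(x+(1-x)r^2)}{xa_1+(1-x)a_r}.
$$
By \eqref{eq:cover}, any nonempty packing satisfies
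\begin{equation}
\label{eq:link}
a_1N_1(k)+a_rN_r(k)=4k^2\,\frac{\delta_k}{f(x_k)}+O(k).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound}
\label{sec:lower}

The {\em square packing} has large discs centered on $(2\mathbb{Z})^2$ and small discs centered on $(2\mathbb{Z}+1)^2$.
It has one disc of each size per area $4=a_1+a_r$.
The {\em hexagonal packing} is the usual one, made of small discs in case S and of large discs in case L.
It has one disc per area $a_r$ or $a_1$, respectively.

Take an angular sector with apex at the origin.
It occupies a fraction $t$ of $Q_k$ which does not depend on $k$, and any $t\in[0,1]$ can be obtained.
Keep the discs of the square packing which lie inside the sector and the discs of the hexagonal packing which lie outside.
Only $O(k)$ discs of $Q_k$ are lost along the boundary, so that
$$
a_1N_1(k)+a_rN_r(k)=4k^2+O(k).
$$
This is an $x$-packing, where $x$ varies continuously with $t$, from $0$ to $\tfrac12$ in case S and from $1$ to $\tfrac12$ in case L.
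By \eqref{eq:link}, its density is $f(x)$.

%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound and densest packings}
\label{sec:upper}

We shall prove the following inequality, in which $x$ no longer appears.

\begin{proposition}
\label{prop:area}
For both choices of $(a_1,a_r)$, every packing satisfies
$$
a_1N_1(k)+a_rN_r(k)\leq(2k+4)^2.
$$
\end{proposition}

With \eqref{eq:link}, it yields $\delta_k\leq f(x_k)+O(1/k)$, hence the upper bound in Theorem~\ref{th:density}.
Subsection~\ref{sec:strategy} reduces it to one inequality around each disc.
This inequality is proven for small discs in Subsection~\ref{sec:small} and for large discs in Subsection~\ref{sec:large}, using two angle estimates established in Appendix~\ref{sec:angles}.
Subsection~\ref{sec:densest} deduces Theorem~\ref{th:packings}.

%%%%%%%%%%%%%%%%%%%%%
\subsection{Strategy}
\label{sec:strategy}

Inflate each disc of radius $s$ to a concentric disc of radius $R_s$, where
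$$
R_r:=\frac{2r}{\sqrt3}\quad\textrm{in case S},\qquad
R_r:=1-\frac{1}{\sqrt3}\quad\textrm{in case L},\qquad
R_1:=\sqrt{1+(1-R_r)^2}.
$$
These radii are chosen so that, in the two periodic packings of Section~\ref{sec:lower}, the three inflated circles around each hole pass through a common point.
The {\em budget} of a disc of radius $s$ is the area
$$
B_s:=\pi R_s^2-a_s.
$$
The {\em gap} between two discs is the distance between their centers minus the sum of their (original) radii.
For two discs of radii $s$ and $s'$ with gap $\varepsilon\geq0$, let $\lambda_{ss'}(\varepsilon)$ be the area of the intersection of the inflated discs.
It vanishes for $\varepsilon\geq e_{ss'}:=R_s+R_{s'}-s-s'$.
We also set
$$
u:=180\,\lambda_{11}(0)/B_1.
$$
Table~\ref{tab:constants} gives the values of these constants; closed formulas for $\lambda_{11}(0)$ and $\lambda_{rr}(0)$ appear in the next proof.

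\begin{table}[hbt]
\centering
\begin{tabular}{c|cccccc}
& $R_1$ & $R_r$ & $B_1$ & $B_r$ & $\lambda_{11}(0)$ & $\lambda_{rr}(0)$\\
\hline
S & $1.12791$ & $0.47829$ & $0.59101$ & $0.12434$ & $0.18007$ & $0.04145$\\
L & $1.15470$ & $0.42265$ & $0.72469$ & $0.02529$ & $0.24156$ & $0.00189$
\end{tabular}

\medskip
\begin{tabular}{c|cccc}
& $e_{11}$ & $e_{1r}$ & $e_{rr}$ & $u$\\
\hline
S & $0.2558$ & $0.1920$ & $0.1282$ & $54.843$\\
L & $0.3094$ & $0.1631$ & $0.0169$ & $60$
\end{tabular}
\caption{The constants, rounded to the last digit. In both cases, $e_{11}<0.31$, $e_{1r}<\tfrac15$ and $e_{rr}<\tfrac2{15}$.}
\label{tab:constants}
\end{table}

\begin{lemma}
\label{lem:lens}
For any $e\geq e_{ss'}$, one has $\lambda_{ss'}(\varepsilon)\leq\lambda_{ss'}(0)\,(1-\varepsilon/e)^+$, where $t^+:=\max(t,0)$.
Moreover,
\begin{equation}
\label{eq:square}
2\lambda_{11}(0)+4\lambda_{1r}(0)=B_1+B_r.
\end{equation}
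In case S, $3\lambda_{rr}(0)=B_r$.
In case L, $3\lambda_{rr}(0)<B_r$ and $u=60$.
\end{lemma}

\begin{proof}
For $\varepsilon<e_{ss'}$, the derivative of $\lambda_{ss'}$ is $-2y$, where $2y$ is the length of the common chord of the two inflated circles.
This chord separates the centers (if $s\neq s'$, because their distance is at least $\sqrt2>R_1$).
Thus $s+s'+\varepsilon=\sqrt{R_s^2-y^2}+\sqrt{R_{s'}^2-y^2}$, and $y$ decreases to $0$ as $\varepsilon$ increases to $e_{ss'}$.
Hence $\lambda_{ss'}$ is convex on $[0,\infty)$, which gives the first claim.

Center two large discs at $(0,0)$ and $(2,0)$ and a small disc at $(1,1)$.
The three inflated circles pass through $(1,1-R_r)$.
Let $\varphi:=\arctan(1-R_r)$.
Half of an overlap is the sum of two circular sectors minus a triangle, whence
$$
\lambda_{11}(0)=2R_1^2\varphi-2(1-R_r),\qquad
\lambda_{1r}(0)=R_1^2\left(\tfrac\pi4-\varphi\right)+\tfrac\pi4R_r^2-R_r,
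$$
$$
\lambda_{rr}(0)=2R_r^2\arccos(r/R_r)-2r\sqrt{R_r^2-r^2}.
$$
The first two formulas give \eqref{eq:square}, since $a_1+a_r=4$.
In case S, $\arccos(r/R_r)=\tfrac\pi6$ gives $3\lambda_{rr}(0)=B_r$.
In case L, $\varphi=\tfrac\pi6$ gives $3\lambda_{11}(0)=B_1$, that is, $u=60$, and the remaining inequality is read from Table~\ref{tab:constants}.
\end{proof}

We now make the discs pay for their overlaps.
Each disc counts in its own unit, namely $\tfrac1{360}$ of its budget, so that payments can be compared with angles in degrees.
For two discs $D\neq D'$ with gap $\varepsilon$, the {\em charge} of $D$ due to $D'$ is
$$
c(D,D'):=\left\{\begin{array}{ll}
180\,\lambda_{ss}(\varepsilon)/B_s & \textrm{if both have radius $s$},\\[2pt]
90\,(1-5\varepsilon)^+ & \textrm{if $D$ is small and $D'$ is large},\\[2pt]
(90-u)(1-5\varepsilon)^+ & \textrm{if $D$ is large and $D'$ is small}.
\end{array}\right.
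$$
The {\em load} of $D$ is $\ell(D):=\sum_{D'\neq D}c(D,D')$.
We write $B_D$ for the budget of $D$.

\begin{lemma}
\label{lem:global}
Every packing satisfies the following inequality, where the sum is over the discs centered in $Q_k$:
$$
a_1N_1(k)+a_rN_r(k)+\sum_D B_D\left(1-\frac{\ell(D)}{360}\right)\leq(2k+4)^2.
$$
\end{lemma}

\begin{proof}
Two discs of the same size each pay exactly half of their overlap.
Two discs of different sizes together pay the area
$$
\left(\frac{90B_r+(90-u)B_1}{360}\right)(1-5\varepsilon)^+=\lambda_{1r}(0)(1-5\varepsilon)^+\geq\lambda_{1r}(\varepsilon),
$$
by Lemma~\ref{lem:lens}.
The pairwise overlaps of the inflated discs centered in $Q_k$ thus have total area at most $\sum_DB_D\,\ell(D)/360$.
Their own areas sum to $a_1N_1(k)+a_rN_r(k)+\sum_DB_D$.
Since $n-\binom n2\leq1$ for every integer $n\geq 1$, the latter quantity minus the former is at most the area of their union, which lies in $Q_{k+2}$.
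\end{proof}

Proposition~\ref{prop:area} thus follows once we know that {\em every load is at most $360$}.

Let us say that $D'$ is {\em close} to $D$ if $c(D,D')>0$.
Tangent discs are close, and the gap between close discs is less than $0.31$, $\tfrac15$ or $\tfrac2{15}$, according to whether two, one or none of them are large.
We say that $D$ has the {\em corona} $w$ if the discs close to $D$ are all tangent to it, each is tangent to the next one around $D$, and their radii spell the circular word $w$.
In the next two subsections, $p$ and $q$ denote the numbers of large and small discs close to $D$, and angles are in degrees.

%%%%%%%%%%%%%%%%%%%%%
\subsection{Around a small disc}
\label{sec:small}

\begin{lemma}
\label{lem:arcs}
Let $\Gamma$ be the circle of radius $0.8$ concentric with a small disc $D$.
A disc close to $D$, with gap $\varepsilon$, covers an arc of $\Gamma$ of angle at least $87-150\varepsilon$ if it is large, and at least $58-150\varepsilon$ if it is small.
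\end{lemma}

This is proven in Appendix~\ref{sec:angles}.
The rest is a rounding argument.

\begin{lemma}
\label{lem:small}
A small disc $D$ has load at most $360$.
In case of equality, either $D$ has the corona {\rm 1111}, or we are in case S and $D$ has the corona {\rm rrrrrr} or $(p,q)=(2,3)$.
In all these situations, the discs close to $D$ are tangent to it.
\end{lemma}

\begin{proof}
A close large disc causes the charge $90-450\varepsilon$.
By Lemma~\ref{lem:lens} with $e=\tfrac2{15}$, a close small disc causes a charge at most $60-450\varepsilon$, and strictly less in case L.
Let $W:=90p+60q$ and let $G$ be the sum of the gaps between $D$ and its close discs.
Then
$$
\ell(D)\leq W-450\,G.
$$
The arcs of Lemma~\ref{lem:arcs} do not overlap, since the discs do not.
As $87>0.96\times90$ and $58>0.96\times60$, we get $0.96\,W-150\,G\leq360$.

Now, $W$ is a multiple of $30$.
If $W\geq390$, then
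$$
\ell(D)\leq W-3(0.96\,W-360)=1080-1.88\,W<360.
$$
Otherwise $\ell(D)\leq W\leq360$.
Equality requires $G=0$ and $W=360$, that is, $(p,q)$ is $(4,0)$, $(0,6)$ or $(2,3)$, with $q=0$ in case L.
Two large (resp.\ small) discs tangent to $D$ are seen from its center at an angle at least $90$ (resp.\ $60$), with equality only if they are tangent.
Hence $(4,0)$ and $(0,6)$ give coronas.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\subsection{Around a large disc}
\label{sec:large}

Set $\theta_{11}:=60$, $\theta_{1r}=\theta_{r1}:=45$, $\theta_{rr}:=34.06$, $\mu_1:=32$ and $\mu_r:=17$.

\begin{lemma}
\label{lem:angles}
Consider two discs of radii $s$ and $s'$ close to a large disc $D$, with gaps $\varepsilon$ and $\varepsilon'$.
Their centers are seen from the center of $D$ at an angle at least
$$
\theta_{ss'}-\mu_s\varepsilon-\mu_{s'}\varepsilon'.
$$
\end{lemma}

This is also proven in Appendix~\ref{sec:angles}.
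Note that $\theta_{11}$ and $\theta_{1r}$ are the exact angles for three mutually tangent discs.

\begin{lemma}
\label{lem:large}
A large disc $D$ has load at most $360$.
In case of equality, it has a corona whose word is a good neighborhood.
\end{lemma}

\begin{proof}
We can assume $p+q\geq2$.
Let $E$ (resp.\ $F$) be the sum of the gaps between $D$ and its close large (resp.\ small) discs, and let
$$
\Delta:=64E+34F.
$$
By Lemma~\ref{lem:lens} and Table~\ref{tab:constants}, a close large disc causes a charge at most $u(1-\varepsilon/e_{11})\leq u-192\varepsilon$.
A close small disc causes the charge $(90-u)(1-5\varepsilon)\leq90-u-150\varepsilon$.
Thus
\begin{equation}
\label{eq:load}
\ell(D)\leq up+(90-u)q-3\Delta.
\end{equation}
Order the close discs around $D$, and let $n_{11}$, $n_{1r}$ and $n_{rr}$ count the consecutive pairs of each type, so that $2p=2n_{11}+n_{1r}$ and $2q=2n_{rr}+n_{1r}$.
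Summing Lemma~\ref{lem:angles} over these pairs yields $\Theta\leq360+\Delta$, where
\begin{align*}
\Theta&:=60\,n_{11}+45\,n_{1r}+34.06\,n_{rr}\\
&\phantom{:}=60\,p+30\,q+4.06\,n_{rr}\\
&\phantom{:}=55.94\,p+34.06\,q+4.06\,n_{11}.
\end{align*}
If $\Delta=0$, $n_{rr}=0$ and $\Theta=360$, then all the angles are equal to their lower bounds, and $D$ has a corona.

\medskip
\noindent{\em Case L.}
Since $u=60$, Inequality~\eqref{eq:load} gives
$$
\ell(D)\leq\Theta-4.06\,n_{rr}-3\Delta\leq360-4.06\,n_{rr}-2\Delta\leq 360.
$$
In case of equality, $D$ has a corona with $2p+q=12$ and no two consecutive small discs.
Thus $q\leq p$, and $(p,q)$ is $(6,0)$, $(5,2)$ or $(4,4)$.
The possible words are 111111, 1111r1r, 111r11r and 1r1r1r1r.

\medskip
\noindent{\em Case S.}
Assume that $\ell(D)\geq360$.
Let $\kappa:=u-45$, so that $9.84<\kappa<9.85$, and let
$$
m:=p+q-8,\qquad n:=q-p.
$$
Inequality~\eqref{eq:load} and $\Theta\leq360+\Delta$ become
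\begin{equation}
\label{eq:mn}
0\leq\ell(D)-360\leq45m-\kappa n-3\Delta,
\qquad
\Delta\geq45m-10.94\,n+4.06\,n_{11}.
\end{equation}
Using first $\Delta\geq0$ and then $\Delta\geq45m-10.94\,n$, we get
$$
2\kappa n\leq90m\leq(32.82-\kappa)\,n.
$$
As $3\kappa<32.82$, this forces $n\geq0$.

If $n=0$, then $m=0$ and $p=q=4$.
Now \eqref{eq:mn} gives $\ell(D)=360$, $\Delta=0$ and $n_{11}=0$, hence $n_{rr}=0$ and $\Theta=360$.
So $D$ has the corona 1r1r1r1r.

If $n>0$, then $m\geq1$ and $3.9\,m<n<4.6\,m$.
Since $n\leq p+q=m+8$, we have $m\leq2$.
Since $m$ and $n$ have the same parity, the only solution is $(m,n)=(2,8)$, that is, $(p,q)=(1,9)$.

It remains to rule out this configuration, for which \eqref{eq:mn} gives $\Delta\geq2.48$.
We need a better estimate of the charge due to the single close large disc, whose gap is $E$.
Recall that $\lambda_{11}'=-2y$ with $y(\varepsilon)=\sqrt{R_1^2-(1+\varepsilon/2)^2}$.
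This function is concave and decreasing, with $y(0)>0.52$ and $y(0.04)>0.48$.
Its mean on $[0,\varepsilon]$ is thus at least $\tfrac12$ for $\varepsilon\leq0.04$, whence
$$
\lambda_{11}(E)\leq\lambda_{11}(0)-\min(E,0.04).
$$
As $B_1<0.6$, the charge due to the large disc is at most $u-\min(300E,12)$.
As $90-u>35$, the small discs together cause a charge at most $9(90-u)-175F$.
Finally, $u+9(90-u)=450-8\kappa<371.28$ and $300E+175F\geq4.6\,\Delta>11.4$.
Therefore
$$
\ell(D)<371.28-\min(300E+175F,\,12)<360,
$$
a contradiction.
\end{proof}

Lemmas~\ref{lem:global}, \ref{lem:small} and \ref{lem:large} prove Proposition~\ref{prop:area}.
Theorem~\ref{th:density} follows.

%%%%%%%%%%%%%%%%%%%%%
\subsection{Densest packings}
\label{sec:densest}

By Lemma~\ref{lem:global}, almost all the loads in a densest packing are nearly $360$.
We have to translate this in terms of neighborhoods.

\begin{lemma}
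\label{lem:stability}
There exists $\eta>0$ such that, in any packing, a disc $D$ has a good neighborhood as soon as all the discs centered within distance $3$ of its center have load at least $360-\eta$.
\end{lemma}

\begin{proof}
Otherwise, there is a sequence of counterexamples for $\eta=1/j$, with the disc $D_j$ centered at the origin.
A bounded region contains boundedly many discs.
Passing to a subsequence, we can thus assume that the discs centered within distance $10$ of the origin converge to a finite packing, with $D_j\to D$.
Charges are continuous functions of the gaps and vanish when the centers are more than $2.31$ apart.
Hence $D$ and all the discs tangent to it have load $360$ in the limit packing.

By Lemmas~\ref{lem:small} and \ref{lem:large}, $D$ has a corona whose word is good, unless we are in case S and $D$ is small with $(p,q)=(2,3)$.
But then a large disc tangent to $D$ has the corona 1r1r1r1r, and the two discs next to $D$ in this corona are large and tangent to $D$.
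This gives $p\geq3$, so the exception does not occur.

Let $D'$ and $D''$ be consecutive in the corona of $D$.
These three mutually tangent discs have radii $1,1,1$ or $1,1,r$ or $r,r,r$.
They bound a hole of area at most $\sqrt3-\tfrac\pi2<\pi r^2$, which therefore contains no disc of the packing.
The center $z$ of the circle inscribed in this hole is thus equidistant from $D$, $D'$ and $D''$, and strictly farther from every other disc.
The gradients at $z$ of the distances to these three discs are three distinct unit vectors, so they are affinely independent.
By the implicit function theorem, for $j$ large there is a point near $z$ equidistant from the three corresponding discs of the $j$-th packing, and still strictly farther from the others.
These three discs thus form a triangle of the FM-triangulation.
The triangles so obtained close up around the center of $D_j$, so that the neighborhood of $D_j$ is the word of the corona.
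It is good, a contradiction.
\end{proof}

Consider now an $x$-packing, and let $M(k)$ count the discs centered in $Q_k$ whose neighborhood is not good.
By Lemma~\ref{lem:stability}, each of them has its center within distance $3$ of the center of a disc of load less than $360-\eta$, and each disc of the latter kind serves boundedly many times.
In Lemma~\ref{lem:global} applied to $Q_{k+3}$, all the terms of the sum are nonnegative, and each such disc contributes at least $\eta B_r/360$.
With \eqref{eq:link}, this yields an absolute constant $C$ such that
\begin{align*}
M(k)&\leq C\big((2k+10)^2-a_1N_1(k)-a_rN_r(k)\big)\\
&=4Ck^2\left(1-\frac{\delta_k}{f(x_k)}\right)+O(k).
\end{align*}
Along a sequence such that $\delta_k\to\delta(x)=f(x)$, we get $M(k)=o(k^2)$, whereas the number of discs centered in $Q_k$ is of order $k^2$.
This proves Theorem~\ref{th:packings}.
As in \cite{Fer20}, the proportion of defects is bounded linearly by the loss of density, although our constant is not explicit.

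\appendix
%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the angle estimates}
\label{sec:angles}

Both estimates come from the law of cosines and from the fact that $\arccos$ is concave and decreasing on $[0,1]$.
This reduces them to their values at the extreme gaps.

\medskip
\noindent\emph{Proof of Lemma~\ref{lem:arcs}.}
A disc of radius $s$ whose center is at distance $d=r+s+\varepsilon$ from the center of $D$ covers an arc of $\Gamma$ of angle $2\psi$, where
$$
\cos\psi=\frac{1}{1.6}\left(d+\frac{0.64-s^2}{d}\right).
$$
For $s=1$ and $\varepsilon\in[0,\tfrac15]$, this is a positive concave function of $\varepsilon$.
It lies below its tangent at $0$, hence below $0.725+0.74\,\varepsilon$.
Since $\arccos0.725>43.5$ and $\arccos0.873>29.1$, the concavity of $\arccos$ gives $2\psi\geq87-144\,\varepsilon$.

For $s=r$ and $\varepsilon\in[0,\tfrac2{15}]$, this is a positive convex function of $\varepsilon$, less than $0.872$ at $0$ and less than $0.906$ at $\tfrac2{15}$.
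Thus $\psi$ is concave.
Since $\arccos0.872>29$ and $\arccos0.906>25$, we get $2\psi\geq58-60\,\varepsilon$.
\hfill$\square$

\medskip
\noindent\emph{Proof of Lemma~\ref{lem:angles}.}
The two centers are at distances $d=1+s+\varepsilon$ and $d'=1+s'+\varepsilon'$ from the center of $D$, and at least $s+s'$ apart.
The cosine of the angle is thus at most
$$
g(\varepsilon,\varepsilon'):=\frac{d^2+d'^2-(s+s')^2}{2dd'}.
$$
Let each gap range over $[0,0.31]$ for a large disc and over $[0,0.2]$ for a small one.
Since $d$ and $d'$ are both at least $s+s'$, the function $g$ is positive and convex in each variable separately.
It is less than $1$ at the corners of this rectangle (Table~\ref{tab:angles}), hence everywhere on it.
So $\arccos g$ is concave in each variable separately, and it lies above an affine function as soon as it does at the corners.
Table~\ref{tab:angles} checks this, up to symmetry, for the function $\theta_{ss'}-\mu_s\varepsilon-\mu_{s'}\varepsilon'$.
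\hfill$\square$

\begin{table}[hbt]
\centering
\begin{tabular}{cc|cc|cc}
$s$ & $s'$ & $\varepsilon$ & $\varepsilon'$ & $\arccos g$ & $\theta_{ss'}-\mu_s\varepsilon-\mu_{s'}\varepsilon'$\\
\hline
$1$ & $1$ & $0$ & $0$ & $60$ & $60$\\
& & $0.31$ & $0$ & $54.72\ldots$ & $50.08$\\
& & $0.31$ & $0.31$ & $51.30\ldots$ & $40.16$\\
\hline
$1$ & $r$ & $0$ & $0$ & $45$ & $45$\\
& & $0.31$ & $0$ & $35.24\ldots$ & $35.08$\\
& & $0$ & $0.2$ & $44.49\ldots$ & $41.60$\\
& & $0.31$ & $0.2$ & $37.18\ldots$ & $31.68$\\
\hline
$r$ & $r$ & $0$ & $0$ & $34.062\ldots$ & $34.06$\\
& & $0.2$ & $0$ & $30.85\ldots$ & $30.66$\\
& & $0.2$ & $0.2$ & $29.73\ldots$ & $27.26$
\end{tabular}
\caption{The corner values for Lemma~\ref{lem:angles}, in degrees.}
\label{tab:angles}
\end{table}

\end{document}
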